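# Hybrid Branching-Time Logics: One Exponential per Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that satisfiability is 2EXPTIME-complete for the one-variable hybrid logics between UB and ECTL+Past. We extend this result to the hybrid μ-calculus with past and counting, where variables may be rebound inside a recursion, and to any number of nested variables.

With $k$ nested variables, satisfiability is $(k+1)$-EXPTIME-complete for all logics from UB to the μ-calculus. It is $(k+2)$-EXPTIME-complete for all logics from CTL⁺ to CTL\* with past. If binders may be applied to path formulas, hybrid CTL\* is 4EXPTIME-complete with one variable and non-elementary with two.

The upper bounds follow from a result on automata: non-emptiness of alternating $k$-pebble parity automata on infinite trees is $(k+1)$-EXPTIME-complete.

## 1 Introduction

Hybrid temporal logics can give the current state a name and use that name later. Over trees, unrestricted use of this binder leads to non-elementary complexity, so it is natural to limit the number of names. On words, one variable yields EXPSPACE-completeness [14], and each further level of binder nesting costs an exponential [2].

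Weber [18, 19] introduced one-variable hybrid branching-time logics and proved them 2EXPTIME-complete, from UB up to ECTL+Past. Among the problems left open in [18] are the complexity of hybrid CTL\* and the extension of the underlying automata result to $k$ pebbles. Kara, Lange, Schwentick and Weber [7] showed that one-variable hybrid CTL⁺ is 3EXPTIME-complete, also with past and fairness. Kernberger and Lange later studied a fully hybrid μ-calculus [8] and several versions of hybrid CTL\* [9], with a focus on model checking and expressiveness.

We determine the complexity of satisfiability over trees for this whole range of logics. Several variables are required to be *nested*, which means that binding $x_i$ discards the values of $x_{i+1},x_{i+2},\dots$ For one variable this is no restriction. Entries that name a complexity class are completeness results.

| Base logic | One variable | $k\ge2$ nested variables |
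|---|---|---|
| UB up to the μ-calculus with past and counting | 2EXPTIME | $(k+1)$-EXPTIME |
| CTL⁺ up to CTL\* with past | 3EXPTIME | $(k+2)$-EXPTIME |
| CTL\* with binders on path formulas | 4EXPTIME | non-elementary |
| the same with past | non-elementary | non-elementary |

The first entry contains the main theorem of [18], and the entry below it contains the complexity result of [7]. The nesting requirement cannot be dropped, since two unrestricted variables make the μ-calculus undecidable.

One-variable hybrid CTL\* is listed as non-elementary in [7], with a reference to [19]. However, the grammar given in [7] applies binders only to state formulas, and for that grammar we prove 3EXPTIME-completeness. The last row of the table is essentially Weber's lower bound for CTL\* with forgettable past. (For the contents of [19] we rely on the accounts in [7, 20].)

Our upper bounds use pebble automata. On finite trees, the complexity of non-alternating pebble automata was determined in [13]. On infinite trees, Weber [20] obtained a 2EXPTIME bound for several pebbles of a weak kind, which confine the automaton to the subtree below the last pebble. We impose no such restriction. We remove a pebble by passing to re-rooted copies of the input, an idea from the decomposition of pebble transducers on finite trees [5, 6].

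Section 2 defines the logics and automata. Section 3 proves the results in the table, using a theorem on automata that is proved in Section 4. Section 5 lists remaining questions.

## 2 Preliminaries

A *tree* is rooted, and each node has at least one and at most countably many children. Nodes are labeled by sets of propositions. A *branch* is an infinite path from the root. All results hold for each of three classes: all trees, finitely branching trees, and $d$-ary trees for any fixed $d\ge2$.

### 2.1 Hybrid Branching-Time Logics

The state formulas $\varphi$ and path formulas $\psi$ of hybrid PCTL\* are given by

$$\varphi::=p\mid root\mid x\mid\neg\varphi\mid\varphi\wedge\varphi\mid \mathsf E\psi\mid{\downarrow}x.\varphi\mid @_x\varphi\mid @_{root}\varphi,$$

$$\psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid \mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid \mathsf Y\psi\mid\psi\,\mathsf S\,\psi .$$

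State formulas are evaluated at a node $v$ under an assignment $g$ of nodes to variables. Path formulas are evaluated with respect to a branch through $v$ as well, and $\mathsf E$ quantifies over these branches. The formula $x$ holds if $v=g(x)$. The binder ${\downarrow}x$ sets $g(x):=v$. The *jumps* $@_x$ and $@_{root}$ move to $g(x)$ and to the root. We use the usual abbreviations $\mathsf A,\mathsf F,\mathsf G,\mathsf P$.

CTL\* omits the past modalities $\mathsf Y$ and $\mathsf S$. In CTL⁺, path formulas are Boolean combinations of state formulas and formulas $\mathsf X\varphi$ and $\varphi\,\mathsf U\,\varphi'$ with state formulas $\varphi,\varphi'$. UB has only the modalities $\mathsf{EX}$, $\mathsf{EF}$ and $\mathsf{AF}$.

The logics $\mathrm{CTL}^*_\downarrow$ and $\mathrm{PCTL}^*_\downarrow$ also admit ${\downarrow}x.\psi$ for path formulas $\psi$. They admit the *path jump* $@_x\psi$ if no path quantifier separates it from the binder of $x$. Both operators keep the current branch. Thus $\mathrm{CTL}^*_\downarrow$ corresponds to the most liberal version of hybrid CTL\* in [9].

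The hybrid μ-calculus $\mathrm L_\mu$ with past and counting is given by

$$\varphi::=p\mid root\mid x\mid Z\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond^b\varphi\mid \mathsf Y\varphi\mid{\downarrow}x.\varphi\mid @_x\varphi\mid @_{root}\varphi\mid\mu Z.\varphi .$$

Here $Z$ must occur positively in $\mu Z.\varphi$, and distinct fixpoints use distinct variables. The number $b\ge1$ is written in binary, and $\Diamond^b\varphi$ says that at least $b$ children satisfy $\varphi$. As in [8], fixpoint variables range over sets of pairs $(v,g)$. The duals of $\Diamond^b$ and $\mu$ are $\Box^b$ and $\nu$.

Hybrid ECTL+Past translates linearly into $\mathrm L_\mu$. The until operators are translated as usual, $\varphi\,\mathsf S\,\psi$ becomes $\mu Z.\psi\vee(\varphi\wedge\mathsf YZ)$, and $\mathsf{EF}^\infty\varphi$ becomes $\nu Z.\mu Z'.\Diamond^1((\varphi\wedge Z)\vee Z')$. We regard it as a fragment of $\mathrm L_\mu$.

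Consider the syntax tree of a formula, with an extra edge from each fixpoint variable to its fixpoint. A variable $x$ is *free* in a subformula if some path leads from that subformula to $x$ or $@_x$ without passing ${\downarrow}x$. A *sentence* is a state formula without free variables of either kind. It is *satisfiable* if it holds at the root of some tree.

**Definition 2.1.** For a logic $L$ as above, $\mathrm H_kL$ consists of the sentences over $x_1,\dots,x_k$ in which no $x_j$ with $j>i$ is free in a subformula ${\downarrow}x_i.\psi$.

Thus $\mathrm H_1L$ is the full one-variable logic. Every fixpoint-free sentence of binder nesting depth $k$ belongs to $\mathrm H_kL$ once its variables are named by depth. Satisfiability of $\varphi$ in the sense of [18] is satisfiability of $\mathsf{EF}{\downarrow}x.@_{root}\mathsf{EF}\varphi$.

**Remark 2.2.** Suppose that nodes carry an address $p_1\dots p_n$ and a pointer $q_1\dots q_n$. The sentence

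$$\mu Z.\ goal\vee{\downarrow}x.@_{root}\mathsf{EF}\Big(Z\wedge\bigwedge_i(p_i\leftrightarrow @_xq_i)\Big)$$

says that a goal can be reached by following pointers. Its binder contains $Z$. It therefore cannot be replaced by a fresh proposition, which is how nested binders are removed in [18].

### 2.2 Tree Automata

Automata read labelings $t:D^*\to\Sigma$, where $D=\{0,\dots,d-1\}$ and $d\ge2$. The numbers $d$ and $k$ are constants. A *position* consists of the node $v$ under the head and the nodes of $k$ pebbles. Its *observation* consists of $t(v)$, the last letter of $v$ (if any), and the set of pebbles on $v$. The *actions* are the following.

- The move $c\in D$ takes the head from $v$ to $vc$.
- The move $\bar c$ takes it from $vc$ to $v$. It is applicable only at nodes ending in $c$. We put $\bar{\bar c}=c$.
- The action $s_i$ puts the pebbles $i,\dots,k$ on the node under the head.

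An *alternating $k$-pebble parity automaton* $A$ has a finite set of states, an initial state, and a priority in $\mathbb N$ for each state. Its transition function maps a state and an observation to a positive Boolean formula. The atoms of this formula are pairs $(a,q)$, where $a$ is an applicable action or *stay*, and *counting atoms* $(\Diamond^b,q)$ and $(\Box^b,q)$. The size $|A|$ is the length of the description of $A$, with $b$ in binary.

Acceptance is defined by a game that starts with the head and all pebbles on the root. Eve resolves disjunctions and Adam resolves conjunctions. The constants *true* and *false* are wins for Eve and Adam, respectively. An atom $(a,q)$ performs $a$ and enters $q$.

At $(\Diamond^b,q)$, Eve chooses a set of $b$ natural numbers and Adam chooses a number $i$ in it. At $(\Box^b,q)$, Eve chooses a set of $b-1$ natural numbers and Adam chooses $i$ outside it. In both cases the head moves from $v$ to $v01^i$ and the state becomes $q$.

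Eve wins an infinite play if the largest priority seen infinitely often is even. The input is accepted if she has a winning strategy. Parity games of arbitrary branching degree are positionally determined [4, 21].

Automata that drop and lift $k$ pebbles in stack order are a special case: keep the height of the stack in the state, and drop pebble $i$ by $s_i$. Without pebbles and counting atoms we obtain two-way alternating parity automata.

**Proposition 2.3 (Vardi [16]).** A two-way alternating parity automaton $B$ with $n$ states, on trees of fixed arity, has an equivalent non-deterministic parity automaton with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ priorities. It can be computed in time polynomial in $|B|$ and $2^{\mathrm{poly}(n)}$. Non-emptiness of two-way alternating parity automata is in EXPTIME.

## 3 Complexity of the Satisfiability Problem

### 3.1 Lower Bounds

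All three lower bounds come from one reduction, based on Stockmeyer's nested counters [15]. The cases differ in how two counters are compared. The use of a branch to select a counter position goes back to [17].

**Proposition 3.1.** Let $k\ge1$. Satisfiability is hard

1. for $(k+1)$-EXPTIME in the case of $\mathrm H_k\mathrm{UB}$;
2. for $(k+2)$-EXPTIME in the case of $\mathrm H_k\mathrm{CTL}^+$;
3. for 4EXPTIME in the case of $\mathrm H_1\mathrm{CTL}^*_\downarrow$.

*Proof.* Fix $m\ge0$. Put $N_0=2^n$ and $N_{h+1}=2^{N_h}$. An instance consists of $n$ in unary and an alternating Turing machine $M$, started on a blank tape of $N_m$ cells. Every configuration has two successors, numbered 0 and 1, and halting configurations repeat forever. The question is whether the existential player can avoid the rejecting state. This problem is $(m+2)$-EXPTIME-hard [3]. We take $m=k-1$, $m=k$ and $m=2$ in the three cases.

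The *window* of a cell consists of its symbol and those of its two neighbors. Symbols include the state at the head position, and end markers replace missing neighbors. The symbol of a cell in successor $e$ is a function $f_e$ of its window.

*Layouts.* Each node carries at most one of the propositions $\ell_0,\dots,\ell_{m+1},\mathit{fork}$. A node with $\ell_h$ has *level* $h$. A node with none of them is a *dummy*, and children of dummies are dummies. The root has level $m+1$, and so do all non-dummy children of forks. Put $low_h=\bigvee_{j<h}\ell_j$ and $high_h=\bigvee_{j\ge h}\ell_j$.

Every node of level $h\ge1$ has exactly one child of level $h-1$, its *first part*. Every node of level $h\le m$ will have at most one *follower*, again of level $h$. Nodes of level $m+1$ represent configurations and may have several followers. The *parts* of a node are its first part and the iterated followers of the first part. We realize this structure in two ways.

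In case 1 we use the *comb layout*. Apart from its first part, a node of level $h$ has at most one non-dummy child. For $h\le m$ this child has level $h$ and is the follower. For $h=m+1$ it is a fork, whose non-dummy children are the followers. Followers and parts are reached by

$$\langle next\rangle_h\varphi=\mathsf{EX}(\ell_h\wedge\varphi),\qquad\langle part\rangle_h\varphi=\mathsf{EX}(\ell_{h-1}\wedge\mathsf{EF}(\ell_{h-1}\wedge\varphi)).$$

In cases 2 and 3 we use the *line layout*, in which only forks may have more than one non-dummy child. From a node of level $h$, go down the line of non-dummies and skip all nodes of level below $h$. If $h\le m$ and the next node has level $h$, it is the follower. If $h=m+1$ and the next node is a fork, its non-dummy children are the followers. Here

$$\langle next\rangle_h\varphi=\mathsf{EX}\,\mathsf E(low_h\,\mathsf U\,(\ell_h\wedge\varphi)),\qquad\langle part\rangle_h\varphi=\mathsf{EX}\,\mathsf E(low_h\,\mathsf U\,(\ell_{h-1}\wedge\varphi)).$$

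In both definitions of $\langle next\rangle_{m+1}$, replace $\ell_h\wedge\varphi$ by $\mathit{fork}\wedge\mathsf{EX}(\ell_h\wedge\varphi)$. The dual modalities are written $[next]_h$ and $[part]_h$.

In the line layout we also require that precisely the nodes of level 0 have children labeled $tag$. These children are dummies and agree with their parent on the propositions in $R=\{q_1,\dots,q_n,bit\}$.

Both layouts are definable in $\mathrm H_1\mathrm{UB}$. The only use of the variable is to say that nodes satisfying $\beta$ have at most one child satisfying $\alpha$:

$$\mathsf{AG}{\downarrow}x.@_{root}\mathsf{AG}\big(\beta\wedge\mathsf{EX}(x\wedge\alpha)\to\mathsf{AX}(\alpha\to x)\big).$$

*Counters and configurations.* A node of level 0 is *complete*, and its *value* is the number given by $q_1,\dots,q_n$. A node of level $h+1$ is *complete* if its parts are complete and have the values $0,\dots,N_h-1$, in this order. If $h+1\le m$, its value is the number whose binary digits, lowest first, are given by the proposition $bit$ at its parts.

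Let $min_0$ and $max_0$ say that all $q_i$ are false and true, respectively. For $h\ge1$, put $min_h=[part]_h\neg bit$ and $max_h=[part]_h\,bit$. Each node of level $m$ is labeled with a window and a choice $e\in\{0,1\}$. We impose the following conditions.

- **(C1)** Every first part of level $h$ satisfies $min_h$. A node of level $h\le m$ has a follower iff it does not satisfy $max_h$.
- **(C2)** At level 0, the value of a follower is one greater than that of the node it follows.
- **(C3)** At levels below $m$, first parts satisfy a proposition $carry$. A follower satisfies $carry$ iff the node it follows satisfies $carry\wedge bit$.
- **(C4)** Let $h\le m$. Suppose that $v$ is a part of a node of level $h+1$, that $u$ is a part of a follower of this node, and that $v$ and $u$ have the same value. Then $\rho_h(v,u)$ holds. For $h<m$ this means $bit(u)=bit(v)\oplus carry(v)$. For $h=m$ it means that the symbol of $u$ is $f_e$ of the window of $v$, where $e$ is the choice at $u$.
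- **(C5)** Within a configuration, consecutive windows overlap correctly, the end markers are in place, and all choices agree. The root is the initial configuration, and the rejecting state never occurs. Every configuration has a follower, and universal configurations have followers with both choices.

All conditions except (C4) have variable-free formulas of polynomial size, built from $\mathsf{AG}$, $\mathsf{EX}$ and the modalities above.

For (C4) we need a test $eq_h(x)$, which says that the current node and $x$ have the same value. The test may assume that both nodes have level $h$ and that all nodes of level at most $h$ are complete. Call it *exact* if it is correct for all such pairs. Call it *downward* if it is correct whenever the current node is a proper ancestor of $x$, and *upward* in the opposite case.

With an exact or downward test, (C4) for $h$ is expressed by

$$\mathsf{AG}\Big(\ell_h\to{\downarrow}x_1.@_{root}\mathsf{AG}\big(\ell_{h+1}\wedge\langle next\rangle\langle part\rangle x_1\to[part](eq_h(x_1)\to\rho_h(\cdot,x_1))\big)\Big).$$

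With an upward test we use

$$\mathsf{AG}\Big(\ell_h\to{\downarrow}x_1.@_{root}\mathsf{AG}\big(\ell_{h+1}\wedge\langle part\rangle x_1\to[next][part](eq_h(x_1)\to\rho_h(x_1,\cdot))\big)\Big).$$

The omitted subscripts are $h+1$, the dot stands for the current node, and $\rho_h$ reads the labels of $x_1$ through $@_{x_1}$. Tests that are not exact occur only in the line layout. There the parts of a node are proper ancestors of the parts of its followers, as these formulas require.

Given the tests, we show by induction on $h$ that all nodes of level $h$ are complete and that, for $h\le m$, passing to a follower increments the value. For $h=0$ this is (C2). If the claim holds up to $h\le m$, then (C1) makes all nodes of level $h+1$ complete, and the formula for (C4) has its intended meaning. For $h<m$, conditions (C3) and (C4) then describe binary incrementation, and (C1) excludes overflow.

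Hence every model describes a winning strategy for the existential player. Conversely, a winning strategy can be written down in either layout with at most two children per node, and padded with dummies to any arity $d\ge2$. It remains to give the tests.

*Case 1.* The test $eq_0(x)=\bigwedge_j(q_j\leftrightarrow @_xq_j)$ is exact, and we use it in all three cases. Put

$$eq_h(x_i)=[part]_h\,{\downarrow}x_{i+1}.@_{x_i}\langle part\rangle_h\big(eq_{h-1}(x_{i+1})\wedge(bit\leftrightarrow @_{x_{i+1}}bit)\big).\tag{1}$$

This says that every part of the current node is matched by a part of $x_i$ with the same value and the same bit. By induction it is exact. The test $eq_m(x_1)$ uses $m+1=k$ nested variables.

*Case 2.* Let $in_h=\mathsf Fx\wedge\mathsf G(high_h\to\mathsf{EF}x)$. This path formula says that the branch passes through $x$ and meets no node of level at least $h$ afterwards. We save one variable by putting

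$$eq_1(x)=[part]_1\,\mathsf E\Big(in_1\wedge\mathsf F\,tag\wedge\bigwedge_{r\in R}\big(r\leftrightarrow\mathsf F(tag\wedge r)\big)\Big).$$

A branch contains at most one tag. If it satisfies $in_1\wedge\mathsf F\,tag$, the parent of this tag is a part of $x$. Conversely, from an ancestor of $x$ every part of $x$ can be selected in this way. So $eq_1$ is a downward test in CTL⁺.

For $h\ge2$ use (1). In the line layout, if $v$ is a proper ancestor of $u$ and both have level $h\le m$, then all parts of $v$ are proper ancestors of all parts of $u$. Formula (1) exchanges the roles of the current node and the variable. The tests are therefore downward for odd $h$ and upward for even $h$. The test $eq_m(x_1)$ uses $m=k$ nested variables.

*Case 3.* Take $eq_1$ from case 2, and put

$$eq_2(x)=[part]_2\,\mathsf E\Big(in_2\wedge\mathsf X(match\,\mathsf U\,\neg\ell_0)\wedge\big(bit\leftrightarrow\mathsf F(\ell_1\wedge bit\wedge\mathsf{XG}\neg high_1)\big)\Big),$$

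$$match={\downarrow}x.\mathsf F\Big(\ell_0\wedge\mathsf G\neg high_1\wedge\bigwedge_{r\in R}(r\leftrightarrow @_xr)\Big).$$

Let $v$ be a proper ancestor of $u$, both of level 2, and let $x$ be bound to $u$. Consider a part $v'$ of $v$ and a branch that satisfies the path formula at $v'$.

The branch passes through $u$, so it contains all parts of $v'$, and each of them satisfies $match$. In particular, the branch has a last node $u'$ of level at least 1, and $u'$ is followed by a node of level 0. So $u'$ has level 1, and by $in_2$ it is a part of $u$. Now $match$ says that each part of $v'$ agrees on $R$ with some part of $u'$. Thus $v'$ and $u'$ have the same value. By the last conjunct they also have the same bit.

Conversely, suppose that a part $u'$ of $u$ has the value and the bit of $v'$. The branch that runs through all parts of $u'$ and then enters a tag satisfies the path formula. Hence $eq_2$ is a downward test, and it uses only one variable. ∎

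### 3.2 Upper Bounds

Let $p_0,\dots,p_{r-1}$ be the propositions of a given sentence. We encode trees as labelings of $\{0,1\}^*$ by the letters $node$, $yes$ and $no$. The root is represented by $\varepsilon$. If a node is represented by $v$, then for $j<r$ the word $v01^j$ is labeled $yes$ iff $p_j$ holds at that node. Its children are represented by $v01^r,v01^{r+1},\dots$ Representatives are labeled $node$, and all remaining words are labeled $no$.

For each of our classes of trees, a pebble-free Büchi automaton of polynomial size recognizes the encodings. We always run it in parallel with the automata below.

**Lemma 3.2.** A sentence of $\mathrm H_k\mathrm L_\mu$ can be translated in polynomial time into an alternating $k$-pebble parity automaton that accepts the encodings of its models.

*Proof.* Push negations inward. Negation commutes with binders and jumps, and $\neg\mathsf Y\psi$ is equivalent to $root\vee\mathsf Y\neg\psi$. The sentence is then an ordinary graded μ-calculus formula over the structure whose worlds are the pairs $(v,g)$. In this structure $\mathsf Y$, the binders and the jumps are modalities for partial functions. Truth is therefore described by the usual parity game on triples $(\psi,v,g)$ [4, 10].

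The automaton plays this game, with $\psi$ as its state and pebble $i$ on $g(x_i)$. Boolean connectives and fixpoints are treated as in the game, with the same priorities. The other operators use auxiliary states of priority 0.

- A literal is checked from the observation, or by walking to $v01^j$ in the case of $p_j$.
- For $\Diamond^b\psi$, use $\Diamond^b$ and then check "labeled $node$ and $\psi$". For $\Box^b\psi$, use $\Box^b$ and then check "not labeled $node$, or $\psi$".
- For $\mathsf Y\psi$, fail at the root. Elsewhere, perform $\bar1$ as long as possible and then $\bar0$.
- For $@_{root}\psi$, walk up to the root.
- For $@_{x_i}\psi$, walk up to the root and let Adam walk down. The game continues with $\psi$ when he meets pebble $i$. He loses if he never does.
- For ${\downarrow}x_i.\psi$, perform $s_i$.

The only deviation from the evaluation game is that $s_i$ also moves the pebbles $j>i$. However, the pebbles always agree with $g$ on the variables that are free in the current subformula. A step at ${\downarrow}x_i.\psi$ preserves this invariant by Definition 2.1, and no other step creates a free variable. So the two games have the same winner. ∎

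The next translation follows the standard treatment of CTL\* [1, 11]. We allow formulas to be given as dags.

**Lemma 3.3.** A sentence of $\mathrm H_k\mathrm{PCTL}^*$ with $n$ distinct subformulas can be translated in time $2^{O(n)}$ into an alternating $k$-pebble parity automaton that accepts the encodings of its models.

*Proof.* For each state subformula $\varphi$ we introduce a state from which Eve wins iff $\varphi$ holds. As before, the pebbles give the values of the free variables.

The only counting atoms will have $b=1$. Hence every state has a dual copy in which the players are exchanged. To obtain it, swap $\wedge$ with $\vee$, *true* with *false*, and $\Diamond^1$ with $\Box^1$, and add 1 to the priorities. By determinacy this handles negation. Atoms, conjunctions, binders and jumps are treated as in Lemma 3.2.

Consider $\mathsf E\psi$. View $\psi$ as a formula of linear temporal logic with past, whose propositions are its maximal state subformulas. The tableau construction [12] yields a non-deterministic Büchi word automaton $W$ with $2^{O(n)}$ states. It accepts the words with exactly one marked position such that $\psi$ holds at that position.

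Eve chooses a transition of $W$ with a marked letter for the current node. Adam has three options.

- He may challenge a truth value in the letter. The game continues with the corresponding subformula or its dual.
- He may follow the source state upward. At the root this state must be initial. Elsewhere the head moves to the parent, and Eve chooses an unmarked transition into this state. Adam may challenge its letter or continue upward.
- He may follow the target state downward. Eve chooses a child and an unmarked transition from this state. Adam may challenge its letter or continue downward.

In the downward phase, accepting states of $W$ have priority 2 and the others have priority 1. Eve wins iff there is a branch through the current node with an accepting run of $W$ on its true letters. This is the meaning of $\mathsf E\psi$. Each subformula contributes $2^{O(n)}$ states. ∎

Binders on path formulas can be removed if there is only one variable and no past.

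**Lemma 3.4.** A sentence of $\mathrm H_1\mathrm{CTL}^*_\downarrow$ of length $n$ can be translated in time $2^{O(n)}$ into an equivalent sentence of $\mathrm H_1\mathrm{CTL}^*$, given as a dag.

*Proof.* We replace the path formulas ${\downarrow}x.\psi$, innermost first. Binder formulas inside $\psi$, and the formulas that have replaced them, have no free variable. We treat them as atoms.

Let $J$ be the set of the remaining jump subformulas of $\psi$. Fix the branch and the node $u$ to which $x$ is bound. Then each member of $J$ has a fixed truth value. Indeed, a jump to a state formula depends only on $u$. A path jump depends only on $u$ and the branch, and it does not occur below a path quantifier in $\psi$.

Let $c$ assign truth values to $J$. For a subformula $\chi$ of $\psi$, obtain $\chi^>$ by replacing the outermost jumps according to $c$, and $x$ by *false*. Define $\chi^=$ as follows. It replaces jumps according to $c$, replaces $x$ by *true*, keeps the other atoms, and commutes with $\neg$, $\wedge$ and $\mathsf E$. Furthermore,

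$$(\mathsf X\chi)^==\mathsf X\chi^>,\qquad(\chi_1\mathsf U\chi_2)^==\chi_2^=\vee\big(\chi_1^=\wedge\mathsf X(\chi_1\mathsf U\chi_2)^>\big).$$

Outside jumps, evaluation only moves downward. So if $c$ is correct on the jumps in $\chi$, then $\chi$ is equivalent to $\chi^>$ strictly below $u$, and to $\chi^=$ at $u$.

For $\theta\in J$, put $\theta^?={\downarrow}x.\theta$ if $\theta$ is a state formula, and $\theta^?=\chi^=$ if $\theta$ is a path jump $@_x\chi$. By induction on the nesting of jumps, $\bigwedge_{\theta\in J}(\theta^?\leftrightarrow c(\theta))$ holds at $u$ iff $c$ is the correct assignment. Hence

$${\downarrow}x.\psi\ \equiv\ \bigvee_c\Big(\psi^=\wedge\bigwedge_{\theta\in J}(\theta^?\leftrightarrow c(\theta))\Big).$$

The right-hand side binds $x$ only in state formulas. Atoms are shared and never copied, so each of the at most $n$ replacements adds $2^{O(n)}$ subformulas. ∎

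We now have all the ingredients of the main theorem.

**Theorem 3.5.** Let $k\ge1$. Satisfiability is

1. $(k+1)$-EXPTIME-complete for every logic between $\mathrm H_k\mathrm{UB}$ and $\mathrm H_k\mathrm L_\mu$;
2. $(k+2)$-EXPTIME-complete for every logic between $\mathrm H_k\mathrm{CTL}^+$ and $\mathrm H_k\mathrm{PCTL}^*$;
3. 4EXPTIME-complete for $\mathrm H_1\mathrm{CTL}^*_\downarrow$.

*Proof.* Hardness is Proposition 3.1. By Theorem 4.1 below, non-emptiness of $k$-pebble automata is in $(k+1)$-EXPTIME. Lemmas 3.2 and 3.3 produce automata of polynomial and exponential size, which gives 1 and 2. For 3, Lemmas 3.4 and 3.3 produce a one-pebble automaton of doubly exponential size. ∎

The sentences constructed in cases 1 and 2 of Proposition 3.1 are fixpoint-free and have binder nesting depth $k$. So 1 and 2 also give the exact complexity of the fixpoint-free logics in these ranges at binder nesting depth $k$.

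### 3.3 Limits of the Result

The restrictions in Theorem 3.5 are needed. In both proofs below, the two letters of a binary alphabet are represented by $p$ and $\neg p$.

**Proposition 3.6.** Without the condition in Definition 2.1, satisfiability for $\mathrm L_\mu$ with two variables is undecidable.

*Proof.* For a word $w=a_1\dots a_j$, let $\langle w\rangle\varphi=\Diamond^1(a_1\wedge\dots\Diamond^1(a_j\wedge\varphi))$. Given an instance $(u_i,w_i)_i$ of Post's correspondence problem, consider

$${\downarrow}x.{\downarrow}y.\mu Z.\bigvee_i@_x\langle u_i\rangle{\downarrow}x.@_y\langle w_i\rangle{\downarrow}y.(x\vee Z).$$

It holds at the root iff there is a non-empty index sequence whose two concatenations label paths from the root to the same node. In a tree these paths coincide. So the sentence is satisfiable iff the instance has a solution. ∎

The next proof adapts Weber's reduction for forgettable past [18, 19].

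**Proposition 3.7.** Satisfiability is non-elementary for $\mathrm H_2\mathrm{CTL}^*_\downarrow$ and for $\mathrm H_1\mathrm{PCTL}^*_\downarrow$.

*Proof.* We reduce from non-emptiness of star-free expressions, which is non-elementary [15]. Let

$$\xi=on\wedge\mathsf{AG}(on\to\mathsf{EX}\neg on)\wedge\mathsf{AG}(\neg on\to\mathsf{AX}\neg on),\qquad end=on\wedge\mathsf X\neg on .$$

For each expression $\alpha$ we define a path formula $\alpha'$ without free variables. Consider a model of $\xi$, a branch on which $end$ holds at a node $e$, and a node $v$ at or before $e$. Then $\alpha'$ will hold at $v$ iff the letters after $v$, up to and including $e$, form a word matching $\alpha$.

Put $\emptyset'=\mathit{false}$, $\varepsilon'=end$ and $a'=\mathsf X(a\wedge end)$. Translate union and complement by $\vee$ and $\neg$. Finally, put $(\alpha\beta)'={\downarrow}x_1.\mathsf F(on\wedge\beta'\wedge\gamma)$, where

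$$\gamma={\downarrow}x_2.@_{x_1}\mathsf E(\mathsf F(x_2\wedge end)\wedge\alpha')\quad\text{or}\quad\gamma=\mathsf E(end\wedge\mathsf P(x_1\wedge\alpha')),$$

depending on the logic. In both versions, $\gamma$ selects a branch on which $end$ holds at the current node and checks $\alpha'$ at $x_1$. Such a branch exists by $\xi$. The claim follows by induction. Thus $\xi\wedge\mathsf E(\mathsf F\,end\wedge\alpha')$ is satisfiable iff some word matches $\alpha$. ∎

## 4 Non-emptiness of Alternating $k$-Pebble Tree Automata

**Theorem 4.1.** For every $k\ge1$, non-emptiness of alternating $k$-pebble parity automata is $(k+1)$-EXPTIME-complete. Hardness holds already for Büchi automata without counting that drop each pebble at most once in every play.

The upper bound is obtained by removing the pebbles one at a time. The last pebble can be recovered from the moves made since it was placed: the head is on it exactly when these moves cancel.

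**Lemma 4.2.** An alternating $k$-pebble parity automaton $A$, with $k\ge1$, can be translated in time $2^{\mathrm{poly}(|A|)}$ into an equivalent alternating $(k-1)$-pebble parity automaton without counting atoms.

*Proof.* Let $Act$ be the set of actions, and fix an input $t$.

*Step 1: the tree of histories.* A word $w\in Act^*$ is *proper* if it can be executed from the initial position and has no factor $a\bar a$ with $a$ a move. Let $pos(w)$ be the position it leads to. Define a labeling $U(t)$ of the tree $Act^*$ as follows. A proper word is labeled by the observation of $pos(w)$ and its own last letter, if any. All other words are labeled $\bot$.

Let $w$ be proper and let $a$ be applicable at $pos(w)$. Put $w\cdot a=w'$ if $a$ is a move and $w=w'\bar a$, and put $w\cdot a=wa$ otherwise. Then $w\cdot a$ is proper, and $pos(w\cdot a)$ results from $pos(w)$ by performing $a$. For moves we have $(w\cdot a)\cdot\bar a=w$. We also have:

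$(*)$ In $pos(w)$, the head is on pebble $k$ iff $w$ is empty or ends in some $s_i$.

Indeed, pebble $k$ lies where the last action $s_i$ was performed, or at the root if there was none. The subsequent moves form a walk without backtracking. In a tree, such a walk returns to its start only if it is empty.

Let $G$ be the acceptance game of $A$ played on proper words instead of positions. In $G$, an action $a$ leads from $w$ to $w\cdot a$. A counting atom leads to one of the words $w\cdot01^i$, where the moves are applied one after the other. The map $pos$ preserves observations and available choices. Hence Eve wins $G$ iff $A$ accepts $t$.

*Step 2: a non-deterministic automaton for $G$.* Join every proper word $w$ to $w\cdot1$, and call the connected components of this graph *rows*. Rows are infinite connected subsets of the tree $Act^*$. The topmost node of a row is its only word that ends neither in $1$ nor in $\bar1$.

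For each proper $w$, the words $w\cdot01^i$ with $i\ge0$ are distinct, and they form a row because $\bar1$ is not applicable at $w\cdot0$. This row determines $w$. Indeed, $w\cdot0$ is its only element whose head node ends in $0$, and $w=(w\cdot0)\cdot\bar0$.

For a counting atom $\alpha$, put $b_\alpha=b$ if its operator is $\Diamond^b$, and $b_\alpha=b-1$ if it is $\Box^b$. A *marking* assigns a set $M_\alpha$ of proper words to each counting atom $\alpha$. It is *admissible* if every row contains exactly $b_\alpha$ elements of $M_\alpha$, for each $\alpha$.

Let $B$ be the following two-way alternating automaton on $U(t)$ with a marking. It plays $G$, which is possible because $w\cdot a$ is the parent or a child of $w$, and the label tells which. At a counting atom $\alpha$ with state $q$, it moves to $w\cdot0$ and lets Adam walk along the row by moves $1$, in a state of priority 0. He may stop and enter $q$ at any element of $M_\alpha$ in the case of $\Diamond^b$, and at any non-element in the case of $\Box^b$. The automaton $B$ has $O(|A|)$ states.

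Eve wins $G$ iff $B$ accepts $U(t)$ with some admissible marking. For the direction from right to left, the marking supplies her choices at counting atoms. For the converse, take a positional winning strategy in $G$. It chooses one set of $b_\alpha$ indices for each pair $(\alpha,w)$. Different words $w$ have different rows, so these choices define a marking. Rows not of this form are marked with $b_\alpha$ arbitrary elements.

Admissibility is checked by a non-deterministic Büchi automaton $C$. At each proper $w$ and for each $\alpha$, it guesses a number in $\{0,\dots,b_\alpha\}$. This is meant to be the number of elements of $M_\alpha$ that lie both in the row of $w$ and in the subtree of $w$. Improper words receive the number 0. The automaton checks two conditions:

- The number at $w$ is the sum of the numbers at $w1$ and $w\bar1$, plus 1 if $w\in M_\alpha$.
- The number at the topmost node of a row is $b_\alpha$.

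A node is accepting if it is topmost or all its numbers are 0. For an admissible marking, the true numbers form an accepting run. Conversely, in an accepting run the nodes of a row with a positive number form a finite subtree, by König's Lemma. So the guessed numbers are the true ones. As the $b_\alpha$ are written in binary, $C$ has $2^{O(|A|)}$ states.

Now make $B$ non-deterministic by Proposition 2.3, intersect it with $C$, and project the marking away. Intersecting a parity and a Büchi automaton has polynomial cost, since it suffices to store the largest priority seen since the last Büchi visit. In time $2^{\mathrm{poly}(|A|)}$ we obtain a non-deterministic parity automaton $N$, independent of $t$, such that

$$A\text{ accepts }t\iff N\text{ accepts }U(t).$$

*Step 3: running $N$ on $t$.* In the acceptance game of $N$, Eve chooses a transition and Adam chooses a direction $a\in Act$. This game only moves from $w$ to $wa$. We construct a $(k-1)$-pebble automaton $A'$ that plays it while reading $t$.

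When the game is at a proper word $w$, the head and the pebbles $1,\dots,k-1$ of $A'$ are placed as in $pos(w)$. The state of $A'$ stores the state of $N$ and the last letter of $w$, if any. By $(*)$, this letter and the observation of $A'$ determine the label of $w$ in $U(t)$. They also determine whether $wa$ is proper.

If $wa$ is proper, $A'$ performs $a$, where $s_k$ is replaced by *stay*. Otherwise it stays in place from then on and continues the game with the label $\bot$. Priorities are inherited from $N$.

Thus $A'$ accepts $t$ iff $N$ accepts $U(t)$. It has no counting atoms, and its size is polynomial in $|A|+|N|$. ∎

*Proof of Theorem 4.1.* Applying Lemma 4.2 $k$ times gives an equivalent two-way alternating automaton in $k$-fold exponential time. By Proposition 2.3, testing its non-emptiness costs one more exponential.

For hardness, apply Lemma 3.2 to the sentences from case 1 of Proposition 3.1. They bind $x_i$ exactly at nesting depth $i$. So in every play the pebbles are dropped in order, each at most once.

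In negation normal form, their only temporal modalities are $\mathsf{EX},\mathsf{AX},\mathsf{EF},\mathsf{AG}$. Replace $\Diamond^1$ and $\Box^1$ by walks along the list of children, controlled by Eve and Adam, respectively. Every infinite play then stays eventually in a single walk, or in the loop of a single $\mathsf{EF}$- or $\mathsf{AG}$-formula. Making Adam's walks and the $\mathsf{AG}$-loops accepting gives a Büchi automaton. ∎

## 5 Conclusion

The 2EXPTIME bound for one-variable hybrid logics extends to the μ-calculus with past, binary counting and rebinding inside recursion. Each further nested variable costs exactly one exponential. Passing to CTL⁺ or CTL\* costs one more, and with a single variable, binders on future path formulas cost another. This settles the questions of [18] on the complexity of satisfiability for hybrid CTL\* and on automata with $k$ pebbles.

Some related problems are not addressed here.

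- Our lower bounds use both $\mathsf X$ and $\mathsf F$. What is the complexity with $\mathsf F$ alone?
- What is the exact complexity of model checking these logics on unravelings of finite Kripke structures?
- Which formulas outside Definition 2.1 retain a decidable satisfiability problem in the presence of fixpoints?
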